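\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Kh}{\widetilde{\mathrm{Kh}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sig}{\operatorname{sig}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title{Squares and gaps in the Jones polynomial of thin links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the reduced Khovanov cohomology of every thin knot consists of one zigzag and a number of squares, which gives a positivity theorem for the Jones polynomial of alternating knots. We also show that the Jones polynomial of a quasi-alternating knot can only have a gap next to an extreme term, and has none if the signature is zero.
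\end{abstract}

\maketitle

\section{Introduction}

The coefficients of the Jones polynomial of an alternating knot alternate in sign \cite{Thi}. Khovanov cohomology \cite{Kho1,Kho2} explains this, since for such a knot it is supported on one diagonal \cite{Lee}. The same holds for the quasi-alternating links of \cite{OS}, by \cite{MO}.

Write $\F=\F_2$ and let $\Kh^{i,j}(K)$ be the reduced Khovanov cohomology over $\F$, with the unknot in bidegree $(0,0)$. We call a knot $K$ \emph{thin} if $\Kh(K)$ is supported on a line $j-2i=s$. The integer $s$ is even. For quasi-alternating knots $s=-\sigma(K)$, where the right-handed trefoil has signature $-2$. For a thin knot we have
\[
V_K(t)=t^{s/2}\,p_K(-t),\qquad\text{where}\quad p_K(z)=\sum_{i,j}\dim\Kh^{i,j}(K)\,z^i .
\]

Two pairings constrain $p_K$. Lee's differential \cite{Lee,Tur} matches all generators but one in pairs whose homological degrees differ by $1$. A second differential, predicted by Dunfield, Gukov and Rasmussen \cite{DGR} and constructed by Ballinger \cite{Bal}, does the same with difference $3$.

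In \cite{DGR} a finer pattern is predicted for knots with thin HOMFLY-PT homology: the generators form a single zigzag, which is the homology of a two-strand torus knot, together with squares. The analogue for thin knot Floer homology is due to Petkova \cite{Pet}. However, the HOMFLY-PT homology of an alternating knot need not be thin \cite{DGR,Ras}. We show that the pattern nevertheless holds in Khovanov cohomology, without any assumption on HOMFLY-PT homology.

Put $Z_0=1$. For even $s>0$ put
\[
Z_s(z)=1+z^2+z^3+\cdots+z^{s+1},\qquad Z_{-s}(z)=Z_s(z^{-1}).
\]
These are the polynomials $p_K$ of the torus knot $T(2,s+1)$ and its mirror image.

\begin{theorem}\label{thm:squares}
Let $K$ be a thin knot supported on $j-2i=s$. Then
\[
p_K(z)=Z_s(z)+(1+z)(1+z^3)\,W(z)
\]
for a Laurent polynomial $W$ with non-negative integer coefficients.
\end{theorem}

Jones showed that $1-V_K$ is divisible by $(1-t)(1-t^3)$ for every knot \cite{Jon}. Theorem \ref{thm:squares} says that for an alternating or quasi-alternating knot the quotient has coefficients of alternating sign, provided that $1$ is replaced by the Jones polynomial of the two-strand torus knot of the same signature. This does not follow from the two pairings taken separately; see Remark \ref{rem:stronger}.

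One may also ask which coefficients can vanish. A \emph{gap} of $V_L$ is a vanishing coefficient between the two extreme terms, where exponents increase in steps of $1$. Thistlethwaite \cite{Thi} proved that the two-strand torus links are the only prime non-split alternating links with a gap.

\begin{conjecture}[Chbili and Qazaqzeh \cite{CQ}]\label{con:gaps}
The Jones polynomial of a prime quasi-alternating link which is not a two-strand torus link has no gaps.
\end{conjecture}

It is known that two consecutive coefficients cannot both vanish \cite{QC}. A proof of the whole conjecture was announced in the preprint \cite{QAC}. We have not been able to check that argument and do not use it. We prove the following.

\begin{theorem}\label{thm:gaps}
Let $L$ be a quasi-alternating link with $r$ components.
\begin{enumerate}
\item If $r\leq 3$, only the second and the penultimate coefficient of $V_L$ can be gaps. If $r\geq4$, the only other possible gaps are the coefficients of $t^{k-3\sigma(L)/2}$ with $|k|\leq r-4$ and $k\equiv r \pmod 2$.
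\item If the second (penultimate) coefficient is a gap, then $L$ has an orientation for which the lowest (highest) exponent of $V_L$ equals $-\sigma(L)/2$.
\item If $L$ is a knot of signature $0$, then $V_L$ has no gaps.
\end{enumerate}
\end{theorem}

All the positions in (1) are gaps for suitable connected sums of Hopf links.

Theorem \ref{thm:gaps} falls short of Conjecture \ref{con:gaps}. For links with at most three components it proves the conjecture unless the equality in (2) holds for some orientation. In that case two coefficients are left undecided.

\section{Modules over two copies of the dual numbers}

Let $\Lambda=\F[Y,U]/\langle Y^2,U^2\rangle$, graded by $\deg Y=1$ and $\deg U=3$. For a finite dimensional graded vector space $M$ we write $p_M(z)$ for its Poincar\'e polynomial. A graded $\Lambda$-module has the two cohomologies $H(M,Y)$ and $H(M,U)$.

\begin{lemma}\label{lem:module}
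Let $s$ be even and let $M$ be a finite dimensional graded $\Lambda$-module. Assume that $H(M,Y)$ is one-dimensional in degree $0$, and $H(M,U)$ is one-dimensional in degree $s$. Then $M$ is the direct sum of a free module and a module $N$ with $p_N=Z_s$.
\end{lemma}

\begin{proof}
If $YUx\neq 0$ for a homogeneous $x$, then $x$ generates a free submodule. It is a direct summand, because $\Lambda$ is self-injective. Free modules contribute to neither cohomology. After splitting them off we are left with a module $N$ which satisfies the same assumptions and has $YUN=0$.

Let $B=YN+UN$ and let $T$ be a graded vector space complement of $B$ in $N$. Both $Y$ and $U$ vanish on $B$ and map $T$ to $B$. So
\[
H(N,Y)\cong\ker(Y\colon T\to B)\oplus\operatorname{coker}(Y\colon T\to B),
\]
and similarly for $U$. In particular $\dim T-\dim B=\pm1$.

If $\dim T-\dim B=1$, both maps are onto. Their kernels lie in degrees $0$ and $s$, so that
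\[
p_T=z^{-1}p_B+1=z^{-3}p_B+z^s .
\]
Hence $p_B=z^3(z^s-1)/(z^2-1)$, which forces $s\geq 0$. We get $p_B=z^3+z^5+\cdots+z^{s+1}$ and $p_T=1+z^2+\cdots+z^s$, and their sum is $Z_s$.

If $\dim T-\dim B=-1$, both maps are injective, and
\[
p_B=z\,p_T+1=z^3p_T+z^s .
\]
These are the previous equations with $T$ and $B$ exchanged, $z$ replaced by $z^{-1}$, and $s$ replaced by $-s$. So $s\leq0$, and again $p_N=Z_s$.
\end{proof}

\section{A recap of Ballinger's complex}

We use Ballinger's construction \cite{Bal} in the form given by Cheng \cite[\S3]{Che}, which includes the Bar-Natan deformation to first order.

Fix a based knot diagram with $n\geq1$ crossings, $n_+$ of them positive and $n_-$ negative. Let $C$ be its reduced Khovanov complex over $\F$. The reduced Bar-Natan complex is $C[h]$ with a differential $\partial^0+h\partial^1$, where $\partial^0$ is the Khovanov differential and $h$ has bidegree $(0,-2)$. We write $Y$ for the map of bidegree $(1,2)$ which $\partial^1$ induces on $\Kh(K)$.

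Let $R=\F[h]/\langle h^2\rangle$ and
\[
\K=\bigoplus_{v\in\{0,1\}^n}R[c_1,\ldots,c_n].
\]
The monomial $h^kc^\alpha$ in the summand $v$ has bidegree $(i,j)$, where
\[
i=|v|-n_-,\qquad j=2n+i-2n_--|\alpha|-2k .
\]
Let $E_l$ be the identity map from each summand with $v_l=0$ to the adjacent summand with $v_l=1$, and zero on the other summands. The differential $D=\sum_l c_lE_l$ has bidegree $(1,0)$.

\begin{lemma}[{\cite[\S 3.1, Lem.~3.1, Prop.~3.2]{Che}}]\label{lem:cheng}
There is an $R$-linear differential $Q$ on $\K$ of bidegree $(0,-3)$ which commutes with $D$ and has the following property. The cohomology $H(\K,Q)$, with the differential induced by $D$, is isomorphic to $(C\otimes R,\partial^0+h\partial^1)$ as a bigraded complex of $R$-modules.
\end{lemma}

Notice that both $D$ and $Q$ raise the \emph{total degree} $3i-j$ by $3$.

\begin{lemma}\label{lem:total}
The cohomology of $(\K/h\K,Q+D)$ is one-dimensional and lies in total degree $0$.
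\end{lemma}

\begin{proof}
The complex $(\K/h\K,D)$ is the Koszul complex of the regular sequence $c_1,\ldots,c_n$. Its cohomology is spanned by the constant $1$ at the vertex $(1,\ldots,1)$, which has bidegree $(n_+,3n_+)$. Now filter by $j$. The complex is finite dimensional in each total degree, so the spectral sequence converges, and its first page is the cohomology just computed.
\end{proof}

We simplify $\K$ using the homological perturbation lemma \cite{Cra}. Recall that if a complex deformation retracts onto a smaller one, with inclusion $\iota$, projection $\pi$ and homotopy $\kappa$, then a perturbation $\delta$ of the differential with $\kappa\delta$ nilpotent transfers to the smaller complex as $\sum_{k\geq0}\pi\delta(\kappa\delta)^k\iota$. The perturbed complexes are again chain homotopy equivalent.

\begin{lemma}\label{lem:model}
The complex $(\K,Q+D)$ is chain homotopy equivalent over $R$, preserving the total degree, to $\Kh(K)\otimes R$ with a differential
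\[
\partial=\sum_{m\geq1}\left(\varphi_{0,m}+h\varphi_{1,m}\right).
\]
Here $\varphi_{k,m}$ is an endomorphism of $\Kh(K)$ of bidegree $(m,3m-3+2k)$, and $\varphi_{0,1}=0$, $\varphi_{1,1}=Y$.
\end{lemma}

\begin{proof}
We first show that $(\K,Q)$ deformation retracts over $R$ onto its cohomology. Write $Q=Q_0+hQ_1$ and retract $(\K/h\K,Q_0)$ onto its cohomology $N$. Perturbing by $hQ_1$ gives a retraction of $(\K,Q)$ onto $(N\otimes R,hQ')$, where $Q'$ has bidegree $(0,-1)$.

Suppose that $Q'\neq0$. Since $j$ is bounded above, we can choose a homogeneous $x\in N$ with $Q'x\neq0$ and $j(x)$ maximal. The cocycle $hx$ is annihilated by $h$. By Lemma \ref{lem:cheng} the cohomology is free over $R$, so the class of $hx$ is divisible by $h$. This means that $x=y+Q'x'$ with $Q'y=0$ and $j(x')=j(x)+1$. By maximality $Q'x'=0$, and so $Q'x=0$. This contradiction shows that $Q'=0$.

Next we perturb by $D$, which raises $i$. We obtain $C\otimes R$ with a differential $\partial_1+\partial_2+\cdots$, where $\partial_m$ raises $i$ by $m$. By Lemma \ref{lem:cheng} we have $\partial_1=\partial^0+h\partial^1$.

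Finally we retract $(C,\partial^0)$ onto $\Kh(K)$, with a homotopy $\kappa$ which lowers $i$ by $1$, and perturb by $\delta=h\partial^1+\partial_2+\cdots$. Every term of $\kappa\delta$ either raises $i$ or is divisible by $h$, so $\kappa\delta$ is nilpotent. Every term of the transferred differential raises $i$. As $h^2=0$, the only term which raises $i$ by exactly $1$ is $h\pi\partial^1\iota=hY$. The stated bidegrees follow because $\partial$ raises the total degree by $3$, while $h$ has total degree $2$.
\end{proof}

\section{The Khovanov cohomology of a thin knot}

For a thin knot almost all terms in Lemma \ref{lem:model} vanish.

\begin{lemma}\label{lem:thin}
Let $K$ be a thin knot supported on $j-2i=s$. Then $\Kh(K)$, graded by $i$, is a $\Lambda$-module satisfying the assumptions of Lemma \ref{lem:module}.
\end{lemma}

\begin{proof}
A non-zero homogeneous endomorphism of $\Kh(K)$ has a bidegree of the form $(m,2m)$. So $\varphi_{k,m}$ vanishes unless $m+2k=3$, and
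\[
\partial=U+hY\qquad\text{with }U=\varphi_{0,3}.
\]
From $\partial^2=0$ we get $U^2=0$ and $UY=YU$. Reducing modulo $h$ and using Lemma \ref{lem:total}, we see that $H(\Kh(K),U)$ is one-dimensional and lies on the line $j=3i$. This line meets $j-2i=s$ at $i=s$.

Now transfer the Bar-Natan differential over $\F[h]$ to $\Kh(K)[h]$. The coefficient of $h^k$ has bidegree $(1,2k)$, so the transferred differential is $hY$. Hence $Y^2=0$, and $H(\Kh(K),Y)$ is the cohomology of the reduced Bar-Natan complex at $h=1$. By Turner \cite{Tur} this is one-dimensional and lies in homological degree $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:squares}]
By Lemmas \ref{lem:thin} and \ref{lem:module}, $\Kh(K)$ is the direct sum of a module with Poincar\'e polynomial $Z_s$ and a free $\Lambda$-module. Since $p_\Lambda=(1+z)(1+z^3)$, we can take $W$ to be the generating function of a homogeneous basis of the free summand.
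\end{proof}

\begin{example}
The knot $6_2$, with the chirality for which $s=2$, has
\[
p_K=z^{-2}+z^{-1}+2+2z+2z^2+2z^3+z^4=Z_2+(1+z)(1+z^3)(z^{-2}+1).
\]
\end{example}

\begin{remark}\label{rem:stronger}
For $s=0$ the two pairings only say that $(1+z)W$ and $(1+z^3)W$ have non-negative coefficients. The polynomial $W=1+z+z^2-z^3+z^4+z^5+z^6$ satisfies both conditions, but is excluded by Theorem \ref{thm:squares}.
\end{remark}

\section{The Jones polynomial of a quasi-alternating link}

Recall that the quasi-alternating links form the smallest class which contains the unknot and satisfies the following condition. If a diagram of $L$ has a crossing whose smoothings $L_0$ and $L_1$ are in the class, and $\det L=\det L_0+\det L_1$, then $L$ is in the class. We always let $L_0$ be the $A$-smoothing. For every quasi-alternating link other than the unknot we fix such a crossing. All inductions below are on the determinant.

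The total degree of Lemma \ref{lem:total} suggests the normalization
\[
P_L(u)=t^{3\sigma(L)/2}\,V_L(t),\qquad u=-t^{-1}.
\]
For example, the Hopf link has $P=u+u^{-1}$ and the right-handed trefoil has $P=u^2+1+u^{-1}$. Taking the mirror image replaces $u$ by $u^{-1}$. For an orientation $o$ of $L$ we write $s(o)=-\sigma(L,o)$, and for a knot we simply write $s(K)$.

The next lemma is a decategorified form of the exact sequence in \cite{MO}. We include a proof in order to fix the shifts.

\begin{lemma}\label{lem:skein}
The polynomial $P_L$ does not depend on the orientation, and for a quasi-alternating link other than the unknot
\[
P_L=u\,P_{L_0}+u^{-1}P_{L_1}.
\]
Moreover, suppose that the diagram is oriented outside the crossing. If this orientation extends to orientations $o$ of $L$ and $o_0$ of $L_0$, then $s(o)=s(o_0)+1$. If it extends to $o$ and $o_1$, then $s(o)=s(o_1)-1$. If it extends to $o_0$ and $o_1$, then $s(o_1)=s(o_0)+1$.
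\end{lemma}

\begin{proof}
Shade a connected diagram $\Gamma$ in checkerboard fashion. Put $\eta(c)=1$ if the $A$-smoothing at the crossing $c$ joins the two black regions, and $\eta(c)=-1$ otherwise. Let $G$ be the Goeritz matrix, that is, the reduced Laplacian of the graph on the white regions with edge weights $\eta$.

By \cite{GL} we have $\sigma=\sig G-\mu$, where $\mu$ is the sum of $\eta(c)$ over those crossings whose oriented smoothing joins the black regions. Such a crossing has sign $\eta(c)$, and every other crossing has sign $-\eta(c)$. So the writhe is $w=2\mu-\sum_c\eta(c)$, and
\[
\phi(\Gamma):=w(\Gamma)+2\sigma(L)=2\sig G-\sum_c\eta(c)
\]
is independent of the orientation. With $t^{1/2}=A^{-2}$ we have $u=-A^4$ and
\[
P_L=(-A^3)^{-\phi(\Gamma)}\langle\Gamma\rangle ,
\]
where $\langle\Gamma\rangle$ is the Kauffman bracket. This proves the first statement.

The diagram $\Gamma$ and its smoothings $\Gamma_0$ and $\Gamma_1$ are connected, since their determinants are non-zero. Choose the shading with $\eta=1$ at the fixed crossing. The two white regions there are distinct, as $\Gamma_1$ is connected. Omitting one of them, we get
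\[
G=\begin{pmatrix}a+1&v\\ v^T&G_1\end{pmatrix},\qquad
G_0=\begin{pmatrix}a&v\\ v^T&G_1\end{pmatrix}.
\]
Thus $\det G=\det G_0+\det G_1$. The same equation holds for the absolute values, so $\det G_0$ and $\det G_1$ have the same sign. Hence the Schur complement $a-vG_1^{-1}v^T=\det G_0/\det G_1$ is positive, and $\sig G=\sig G_0=\sig G_1+1$. This gives
\[
\phi(\Gamma_0)=\phi(\Gamma)+1,\qquad \phi(\Gamma_1)=\phi(\Gamma)-1 .
\]
The recursion now follows from $\langle\Gamma\rangle=A\langle\Gamma_0\rangle+A^{-1}\langle\Gamma_1\rangle$. In the three cases for the orientation we have, respectively, $w(\Gamma)=w(\Gamma_0)+1$, $w(\Gamma)=w(\Gamma_1)-1$ and $w(\Gamma_0)=w(\Gamma_1)$. These give the remaining statements.
\end{proof}

In particular, $P_L$ is a Laurent polynomial with non-negative coefficients. We write $a_g(L)$ for the coefficient of $u^g$ and $M(L)$ for the highest exponent. The inequality $P\geq P'$ is meant coefficientwise. Let $r,r_0,r_1$ be the numbers of components of $L,L_0,L_1$. Two of these are equal, and the third is larger by one.

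\begin{lemma}\label{lem:basic}
Let $L$ be a quasi-alternating link with $r$ components.
\begin{enumerate}
\item $M(L)\geq0$, and $M(L)\geq M(L_0)+1\geq1$ unless $L$ is the unknot.
\item $P_L\geq(u+u^{-1})^{r-1}$.
\item $P_L=\sum_o u^{s(o)}+(1+u)S$ with $S\geq0$, where $o$ runs over the orientations of $L$ up to overall reversal. Also $s(o)\equiv r-1\pmod2$ for every $o$.
\item If $a_{M(L)-1}(L)=0$, then $M(L)=s(o)$ for some orientation $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
All statements hold for the unknot, and (1) is immediate from Lemma \ref{lem:skein}.

Statement (2) is clear by induction if $r_0=r_1=r-1$. If $r_0=r+1$, then $uP_{L_0}\geq(u^2+1)(u+u^{-1})^{r-1}$. The case $r_1=r+1$ is symmetric.

For (3), notice that every orientation of the diagram outside the crossing extends to exactly two of $L,L_0,L_1$. By Lemma \ref{lem:skein}, an orientation of $L_0$ or $L_1$ which is shared with $L$ contributes $u^{s(o)}$ to $P_L$. One which is shared by $L_0$ and $L_1$ contributes $(1+u)u^{s(o_0)}$. The congruence follows by induction, since an oriented smoothing changes both $r$ and $s$ by one.

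Under the assumption of (4), the term $u^{M(L)}$ does not occur in $(1+u)S$. So (4) follows from (3).
\end{proof}

We need one special value. By Murakami \cite{Mur}, at $t^{1/2}=\zeta=e^{\pi i/4}$ the Jones polynomial of an $r$-component link equals $0$ or $\pm(\sqrt2)^{r-1}$, and it is non-zero for knots. From now on $i=\sqrt{-1}$. The point $t^{1/2}=\zeta$ corresponds to $u=i$, so for every orientation $o$
\begin{equation}\label{eq:arf}
P_L(i)\in\left\{0,\ \pm(\sqrt2)^{r-1}\zeta^{-3s(o)}\right\},\qquad\text{and }P_L(i)\neq0\text{ if }r=1.
\end{equation}

\begin{lemma}\label{lem:main}
Let $L$ be a quasi-alternating link with $r$ components, and let $g\geq\max(r-2,0)$. If $a_g(L)=0$, then $M(L)\leq g+1$.
\end{lemma}

\begin{proof}
This is clear for the unknot. Assume that it holds for all quasi-alternating links of determinant less than $\det L$. We first determine two invariants of certain knots.

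\emph{Claim.} Let $K$ be a non-trivial quasi-alternating knot with $\det K<\det L$ and $a_1(K)=0$. Then $s(K)=2$ and $P_K(i)=-i$.

The induction hypothesis gives $M(K)\leq2$. By Lemma \ref{lem:basic}(1) and (4) we get $M(K)=s(K)=2$.

Since $a_0(K_0)=0$, Lemma \ref{lem:basic}(2) shows that $K_0$ has two components, and so $K_1$ is a knot. Applying the induction hypothesis with $g=0$ to $K_0$ and to its mirror image, we see that only $u$ and $u^{-1}$ occur in $P_{K_0}$. Lemma \ref{lem:basic}(2) and (3) now give $P_{K_0}=u+u^{-1}$, and the two orientations of $K_0$ have $s=1$ and $s=-1$. The first is shared with $K$, so the second is shared with $K_1$. Hence
\[
s(K_1)=0,\qquad P_K(i)=-i\,P_{K_1}(i).
\]

It remains to show that $P_{K_1}(i)=1$, and we may assume that $K_1$ is non-trivial. We have $a_2(K_1)=0$ and $M(K_1)\leq3$. By Lemma \ref{lem:basic}(4) we cannot have $M(K_1)=3$, so $M(K_1)\leq1$. Lemma \ref{lem:basic}(1) shows that the smoothing $K_{10}$ of $K_1$ is the unknot. So $K_{11}$ has two components, and the orientation it inherits from $K_1$ has $s=1$. By \eqref{eq:arf} we have $P_{K_{11}}(i)\in\{0,\pm(1+i)\}$, and therefore
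\[
P_{K_1}(i)=i-i\,P_{K_{11}}(i)\in\{i,\ 1,\ -1+2i\}.
\]
On the other hand, \eqref{eq:arf} gives $P_{K_1}(i)=\pm1$. This proves the claim.

We return to $L$. From $a_g(L)=0$ we get $a_{g-1}(L_0)=a_{g+1}(L_1)=0$. As $r_1\leq r+1$, the induction hypothesis applies to $L_1$ and gives $M(L_1)\leq g+2$. So it suffices to show that $M(L_0)\leq g$.

By Lemma \ref{lem:basic}(2) we have $g\neq r-1$. If $g\geq r$, then $g-1\geq\max(r_0-2,0)$, and the induction hypothesis applies to $L_0$.

Now let $g=r-2$, so that $r\geq2$. If $r_0=r$ or $r_1=r$, then Lemma \ref{lem:basic}(2) shows that $u^{r-2}$ occurs in $uP_{L_0}$ or in $u^{-1}P_{L_1}$. Hence $r_0=r_1=r-1$, and $g-1=r_0-2$. For $r\geq3$ the induction hypothesis again applies to $L_0$.

The case $r=2$, $g=0$ is left. Here $L_0$ and $L_1$ are knots with $a_{-1}(L_0)=a_1(L_1)=0$, and we must show that $L_0$ is the unknot. If it is not, the claim applied to its mirror image gives $s(L_0)=-2$ and $P_{L_0}(i)=i$. Then $L$ has an orientation with $s=-1$, and \eqref{eq:arf} gives
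\[
P_L(i)\in\{0,\pm(1-i)\}.
\]
But by the claim $P_{L_1}(i)$ is $1$ or $-i$, so that $P_L(i)=i\,(i-P_{L_1}(i))$ is $-1-i$ or $-2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
The coefficient $a_g(L)$ is, up to sign, the coefficient of $t^{-g-3\sigma(L)/2}$ in $V_L$. Suppose that it is a gap.

If $g\geq\max(r-2,0)$, then $g=M(L)-1$ by Lemma \ref{lem:main}, so this is the second coefficient of $V_L$. If $g\leq-\max(r-2,0)$, the same argument for the mirror image shows that it is the penultimate coefficient. Otherwise $|g|<r-2$. Lemma \ref{lem:basic}(2) then gives $g\equiv r\pmod2$, and hence $|g|\leq r-4$. This proves (1).

If the second coefficient is a gap, Lemma \ref{lem:basic}(4) provides an orientation $o$ with $M(L)=s(o)$. For this orientation the lowest exponent of $V_L$ is $-M(L)+3s(o)/2=-\sigma(L)/2$. Passing to the mirror image gives the other half of (2).

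Finally, let $L$ be a knot of signature $0$ with a gap. By (1), and after passing to the mirror image if necessary, we may assume that it is the second coefficient. Then $M(L)=s(L)=0$, so $L$ is the unknot by Lemma \ref{lem:basic}(1). As the unknot has no gap, this proves (3).
\end{proof}

\begin{remark}
Suppose that a knot $K$ is a counterexample to Conjecture \ref{con:gaps}. Theorems \ref{thm:squares} and \ref{thm:gaps} show that, up to mirror image, $s=-\sigma(K)$ is positive and
\[
p_K=1+z^2+z^3+\cdots+z^{s+1}+(1+z)(1+z^3)\,z^2\,W'(z)
\]
for an ordinary polynomial $W'$ with non-negative coefficients. Connected sums of positive two-strand torus knots have this form. So for the remaining case one has to use that $K$ is prime, which our arguments do not see.
\end{remark}

\end{document}
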